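\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{implemma}{Imported Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{rthm}{Theorem}
\newenvironment{reptheorem}[1]{\renewcommand\therthm{\ref*{#1}}\rthm}{\endrthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Column Sampling for\\ Sublinear Time Eigenvector Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

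\begin{document}
\maketitle

\begin{abstract}
We show that $O(\eps^{-2}\log\frac1{\eps\delta})$ uniformly sampled columns suffice to approximate all outlying eigenvectors of a symmetric matrix $A\in[-1,1]^{n\times n}$. With probability $1-\delta$, every eigenvalue $\lambda$ with $|\lambda|\ge\eps n$, counted with multiplicity, receives a vector $v$ with $\norm{Av-\lambda v}_2\le\eps n\norm{v}_2$, and these vectors are linearly independent. After a preprocessing phase that reads $\tilde O(\eps^{-4})$ entries, any coordinate of the vectors can be computed from one row of the sampled columns. With squared column-norm sampling, the same dimension-free bounds give error $\eps\norm{A}_F$ for every symmetric matrix.

The best previous algorithm with entrywise access, due to Bhattacharjee, Musco, and Rutkowski, samples $\tilde O(\eps^{-4}\log n)$ columns and reads $\tilde O(\eps^{-8}\log^2n)$ entries in preprocessing. We answer a question of theirs by proving that their algorithm does need $\tilde\Omega(\eps^{-4})$ columns. Our improvement comes from orthogonalizing its output in order of decreasing eigenvalue magnitude. This also resolves the ``negative eigenvalue interference'' problem of Menand and Waingarten.

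For uniform sampling, our number of columns is optimal up to a constant factor in both $\eps$ and $\delta$. The exponent of our preprocessing cost is optimal too: we prove that even adaptive algorithms must read $\eps^{-4+o(1)}$ entries to estimate the top eigenvalue of a bounded-entry matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric matrix $A\in\R^{n\times n}$ with entries in $[-1,1]$ has at most $\eps^{-2}$ \emph{outlying} eigenvalues, meaning those of magnitude at least $\eps n$. They can be estimated to error $\eps n$ from a random principal submatrix whose size does not depend on $n$~\cite{BDDMR,SW}. Spectral algorithms, however, usually need the eigenvectors as well. Writing down even one eigenvector takes time $n$. One would therefore like a \emph{local} algorithm, which returns any requested coordinate after reading a small number of entries of $A$.

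Bhattacharjee, Musco, and Rutkowski~\cite{BMR} and Menand and Waingarten~\cite{MW} recently gave such algorithms. Both papers use what we call the \emph{plain lift}. One draws a scaled sampling matrix $S$, computes an eigenvector $x$ of $S^TAS$, and returns a multiple of $ASx$. For the eigenvalue of largest magnitude, about $\eps^{-2}$ columns suffice, and this is optimal up to logarithmic factors.

For the other outlying eigenvalues the known bounds are much weaker. The main theorem of~\cite{BMR} samples
\[
 O\Big(\frac{\log n}{\eps^4\delta}\log^3\frac1{\eps\delta}\Big)
\]
columns for failure probability $\delta$, and its authors ask whether the plain lift needs more than about $\eps^{-2}$. The bound of~\cite{MW} for the largest positive eigenvalue degrades to $\tilde O(\eps^{-10/3})$ in the presence of large negative eigenvalues, and they ask for a local algorithm without this loss. We answer both questions.

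\subsection{Our contributions}

Throughout, $\tilde O$ and $\tilde\Omega$ hide powers of $\log\frac1{\eps\delta}$ and never hide a dependence on $n$.

\paragraph{Algorithmic approach.}
We sort the lifted vectors by decreasing eigenvalue magnitude and apply Gram--Schmidt. Done exactly, this step reads the sampled columns in full. To make it local, we replace it by $O(\log\log\frac1\eps)$ rounds of corrections, each computed from a fresh sample of rows.

\paragraph{Summary of Contributions.}
\begin{enumerate}
\item \textbf{All outlying eigenvectors from $O(\eps^{-2}\log\frac1{\eps\delta})$ columns.}
We obtain the error guarantee of~\cite[Theorem 1]{BMR} with this many columns, and our output vectors are in addition orthonormal (Theorem~\ref{thm:main}). The local version uses the same columns and reads $\tilde O(\eps^{-4})$ entries in preprocessing (Theorem~\ref{thm:local}). See Table~\ref{tab}.

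\item \textbf{Lower bounds.}
The plain lift needs $\Omega(\eps^{-4}/\log\frac1\eps)$ columns (Theorem~\ref{thm:plain}), so a change of algorithm is necessary. Our column count is optimal for uniform sampling when the outputs must be linearly independent (Theorem~\ref{thm:columns}). The exponent $4$ in our preprocessing cost is optimal among all algorithms that return eigenvalue estimates, including adaptive ones (Theorem~\ref{thm:adaptive}).

\item \textbf{Quantum-inspired and PSD algorithms.}
With squared column-norm sampling we achieve error $\eps\norm A_F$. In the sampling-and-query model of~\cite{Tang,Chia}, this lowers the preprocessing cost from $\tilde O(\eps^{-8}\log^8n)$ queries~\cite[Theorem 4]{BMR} to $\tilde O(\eps^{-4})$ (Corollary~\ref{cor:sq}). For bounded-entry positive semidefinite (PSD) matrices, $\tilde O(\eps^{-1})$ reads per coordinate suffice (Corollary~\ref{cor:psd}).
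\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Algorithm & Guarantee & Reads per coordinate & Reads in preprocessing\\
\midrule
Plain lift~\cite{BMR} & residual, all outlying & $\tilde O(\eps^{-4}\log n)$ & $\tilde O(\eps^{-8}\log^2 n)$\\
Nystr\"om~\cite{BMR} & residual, all outlying & $\tilde O(\eps^{-2}\log n)$ & $\tilde O(\eps^{-2}n\log n)$\\
Plain lift~\cite{MW} & Rayleigh quotient, $\lambda_1$ & $\tilde O(\eps^{-10/3})$ & $\tilde O(\eps^{-20/3})$\\
Theorem~\ref{thm:local} & residual, all outlying & $O(\eps^{-2}\log\frac1\eps)$ & $\tilde O(\eps^{-4})$\\
\bottomrule
\end{tabular}
\caption{Worst-case costs for bounded-entry matrices at constant failure probability. The number of reads per coordinate equals the number of sampled columns.}
\label{tab}
\end{table}

\subsection{Related Work}

Our analysis uses the split into outlying and middle eigenvalues of~\cite{BDDMR} and the scale-dependent subspace embeddings of Swartworth and Woodruff~\cite{SW}.

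Very recently, Menand, Waingarten, and Woodruff~\cite{MWW} showed that squared-norm sampling of $O(\eps^{-2}\log\frac1\eps)$ indices approximates all \emph{eigenvalues} to error $\eps\norm A_F$ with constant probability. Their work contains the dimension-free zeroing rule of Lemma~\ref{lem:zero}. It also contains a decoupling bound for the middle eigenvalues like Lemma~\ref{lem:good}(c), building on~\cite{MW}, and an eigenvalue bound that plays the role of Lemma~\ref{lem:eigval}. We prove the versions we need and do not claim these facts as new. The authors of~\cite{MWW} suggest that their bounds can improve the eigenvector results of~\cite{BMR,MW}. By Theorem~\ref{thm:plain}, no sharper analysis of the plain lift can lower the exponent $4$ in~\cite[Theorem 1]{BMR}.

Lemma~\ref{lem:nys} is a version of the truncated Nystr\"om bound of~\cite{BMR}. Orthogonalizing Nystr\"om-extended eigenvectors is an established practice; see for example~\cite{Fowlkes}. What is new in our upper bound is the residual estimate for ordered Gram--Schmidt (Lemma~\ref{lem:res}) and its local implementation (Lemma~\ref{lem:rounds}).

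Turning to lower bounds, outputting an approximate top eigenvector takes $\Omega(n/\eps^2)$ reads~\cite{BMR,MW}. Hence $\Omega(\eps^{-2})$ reads per coordinate are needed. For eigenvalue estimation in the bounded-entry model, a bound of $\tilde\Omega(\eps^{-4})$ was known for non-adaptive algorithms~\cite{SW}. The adaptive $\Omega(\eps^{-4}\log\frac1\eps)$ bound of~\cite{MWW} is for error $\eps\norm A_F$ and, as noted there, does not apply to the bounded-entry model.

\section{Technical Overview}

We write $\norm\cdot$ for the Euclidean and spectral norms, $\norm A_\infty=\max_{i,j}|A_{ij}|$, and $\lambda_1(A)\ge\dots\ge\lambda_n(A)$ for the eigenvalues. Both sampling models are covered by one definition.

\begin{definition}
A probability vector $p\in\R^n$ and a number $\Phi>0$ are \emph{admissible} for $A$ if $\norm{A_{i,:}}^2\le\Phi^2p_i$ for all $i$.
\end{definition}

If $\norm A_\infty\le1$, we take $p_i=1/n$ and $\Phi=n$. For general $A\ne0$, we take $p_i=\norm{A_{i,:}}^2/\norm A_F^2$ and $\Phi=\norm A_F$. Our algorithms know $\Phi$, can sample from $p$, and can look up any $p_i$. An index with $p_i=0$ has a zero row and column. The outputs vanish there, and we ignore such indices.

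\subsection{Random Submatrix Sampling with Orthogonalization}

\begin{algorithm}[ht]
\caption{Eigenvector Approximation by Lifting and Orthogonalizing}
\label{alg:main}
\begin{algorithmic}[1]
\Require Symmetric $A$, admissible $(p,\Phi)$, accuracy $\eps$, sample size $s$.
\State Set $\tau=\eps/c_0$ for a large absolute constant $c_0$. Implicitly define $B_{ij}=A_{ij}$ if $|A_{ij}|\le\Phi\sqrt{p_ip_j}/\tau$, and $B_{ij}=0$ otherwise.
\State Draw $i_1,\dots,i_s$ independently from $p$. Let $S\in\R^{n\times s}$ have columns $e_{i_a}/\sqrt{sp_{i_a}}$. Form $W=S^TBS$.
\State Implicitly define $C$ from $BS$ by zeroing each row $i$ whose squared norm exceeds $2\Phi^2p_i$.
\State Let $\tl_1,\dots,\tl_m$ be the eigenvalues of $W$ of magnitude at least $\eps\Phi/2$, ordered so that $|\tl_1|\ge\dots\ge|\tl_m|$. Let $x_1,\dots,x_m$ be corresponding orthonormal eigenvectors. Implicitly define $f_j=Cx_j/\tl_j$.
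\State Apply Gram--Schmidt to $f_1,\dots,f_m$ in this order, obtaining $q_1,\dots,q_m$.
\State \Return the pairs $(\tl_j,q_j)$.
\end{algorithmic}
\end{algorithm}

For uniform sampling from a bounded-entry matrix, neither zeroing rule is ever triggered. In that case $B=A$ and $C=AS$, and the $f_j$ are plain lifts.

\begin{theorem}[Informal]\label{thm:main}
With $s=O(\eps^{-2}\log\frac1{\eps\delta})$, Algorithm~\ref{alg:main} returns, with probability at least $1-\delta$, orthonormal approximate eigenvectors with residual at most $\eps\Phi$ for all eigenvalues of magnitude at least $\eps\Phi$.
\end{theorem}

\paragraph{Proof Sketch.}
Let $F$ have columns $f_j$, let $\Lambda=\diag(\tl_j)$, and let $E=F^TF-I$. We show that $A$ is close to $F\Lambda F^T$ and that, for some $\gamma=O(\eps\Phi)$,
\[
 |y^TEy|\le\gamma\norm y\,\norm{\Lambda^{-1}y}\qquad\text{for all }y.
\]
Roughly speaking, the overlap of two lifts is $\gamma$ divided by the \emph{smaller} of their eigenvalue magnitudes. The residual of $f_j$ with respect to $F\Lambda F^T$ is $F\Lambda Ee_j$. In this expression, the overlap with an earlier lift is multiplied by the \emph{larger} eigenvalue, which can lose a factor $1/\eps$. After ordered Gram--Schmidt, each overlap is multiplied by the smaller eigenvalue instead, and the residual is $O(\gamma)$.

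\subsection{Fast Computation of Approximate Eigenvector Entries}

Gram--Schmidt needs only the Gram matrix $F^TF$, which we can estimate by sampling rows. With $\tilde O(\eps^{-2})$ rows, the estimate is accurate enough when applied to a \emph{fixed} vector. That guarantee does not extend to a vector computed from the same rows. Algorithm~\ref{alg:local} therefore works in rounds with fresh samples. Each round removes overlap only with lifts whose eigenvalues exceed a threshold, and the threshold grows doubly exponentially.

\begin{algorithm}[ht]
\caption{Local Eigenvector Approximation}
\label{alg:local}
\begin{algorithmic}[1]
\State Run Steps 1--4 of Algorithm~\ref{alg:main}. Write $F=[f_1\cdots f_m]$, $X=[x_1\cdots x_m]$, $\Lambda=\diag(\tl_j)$.
\State Set $L=\lceil\log_2\log_2(16/\eps)\rceil$, $r=sL^2$, and $y_j=e_j\in\R^m$ for each $j\in[m]$.
\For{$t=0,\dots,L-1$}
\State Draw $r$ fresh independent indices $i$ from $p$. Let $\tilde G_t$ be the average of $F_{i,:}^TF_{i,:}/p_i$ over them.
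\State For each $j$, let $P_{j,t}$ project onto the coordinates $l<j$ with $|\tl_l|\ge2^{2^t-1}|\tl_j|$.
\State For each $j$, update $y_j\gets y_j-P_{j,t}\tilde G_ty_j$.
\EndFor
\State \Return each $\tl_j$ together with $w_j=X\Lambda^{-1}y_j\in\R^s$, which represents $v_j=Cw_j$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Informal]\label{thm:local}
With the same $s$, Algorithm~\ref{alg:local} achieves the same error bounds with linearly independent vectors. It reads $\tilde O(\eps^{-4})$ entries in preprocessing and $s$ entries per requested coordinate.
\end{theorem}

\subsection{Lower Bounds}

We first consider Algorithm 1 of~\cite{BMR} exactly as stated there. It keeps each column independently with probability $s/n$ and rescales it by $\sqrt{n/s}$. It then outputs $(\tl,ASx/\norm{ASx})$ for each eigenpair $(\tl,x)$ of $S^TAS$ with $|\tl|\ge\eps n/2$.

\begin{theorem}\label{thm:plain}
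There are constants $c',\eps_0,s_0>0$ such that the following holds whenever $\eps\le\eps_0$ and $s_0\le s\le c'\eps^{-4}/\log\frac1\eps$. For arbitrarily large $n$, there is a symmetric $A\in[-1,1]^{n\times n}$ on which this algorithm, with probability at least $0.9$, outputs a pair $(\tl,v)$ with
\[
 \norm{Av-\mu v}>\eps n\qquad\text{for every }\mu\in\R.
\]
If $s\le c'\eps^{-3}$, we can also arrange that $\lambda_2(A)\ge\eps n$ and that this is the only output pair with $|\tl-\lambda_2(A)|\le\eps n$.
\end{theorem}

The first statement shows that the exponent $4$ in the full version of~\cite[Theorem 1]{BMR} is tight. The second shows that $\Omega(\eps^{-3})$ columns are needed even if one asks only for some good pair near each outlying eigenvalue. The next two results show that little room remains in our own bounds.

\begin{theorem}\label{thm:columns}
Let $\eps,\delta\in(0,\frac12)$. Suppose an algorithm draws $s$ independent uniform columns of a symmetric bounded-entry matrix. Suppose that for every such matrix, with probability at least $1-\delta$, it returns linearly independent vectors in the span of these columns, one for each eigenvalue of magnitude at least $\eps n$ counted with multiplicity. Then $s=\Omega(\eps^{-2}\log\frac1{\eps\delta})$.
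\end{theorem}

\begin{theorem}\label{thm:adaptive}
Let $\eps$ be sufficiently small and $n\ge\eps^{-3}$. Consider a randomized, possibly adaptive algorithm that estimates $\lambda_1(A)$ to error $\eps n$ with probability $2/3$ for every symmetric $A\in[-1,1]^{n\times n}$. In the worst case, it reads at least $\eps^{-4}2^{-O(\sqrt{\log(1/\eps)})}$ entries.
\end{theorem}

\paragraph{Roadmap.}
Section~\ref{sec:prelim} defines the output guarantee and collects concentration bounds. Section~\ref{sec:upper} proves Theorems~\ref{thm:main} and~\ref{thm:local}. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:ext} treats the quantum-inspired model and PSD matrices.

\section{Preliminaries}\label{sec:prelim}

The following is the guarantee of~\cite[Theorem 1]{BMR}, with linear independence added.

\begin{definition}\label{def:sys}
Consider pairs $(\tl_j,v_j)$, $j\in[m]$, with nonzero $\tl_j$ and linearly independent $v_j$. Match the $i$th largest positive estimate to $\lambda_i(A)$ and the $i$th smallest negative estimate to $\lambda_{n+1-i}(A)$. Write $\lambda_{\pi(j)}(A)$ for the match of $\tl_j$. The pairs form an \emph{$\eta$-approximate outlying eigensystem} of $A$ if every unmatched eigenvalue has magnitude less than $\eta$ and, for all $j$,
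\[
 |\tl_j-\lambda_{\pi(j)}(A)|\le\eta\qquad\text{and}\qquad\norm{Av_j-\lambda_{\pi(j)}(A)v_j}\le\eta\norm{v_j}.
\]
\end{definition}

\subsection{Imported Concentration Bounds}

\begin{implemma}[{Intrinsic matrix Bernstein~\cite[Theorem 7.7.1]{Tropp}}]\label{imp:matrix}
Let $Y_a$ be independent, centered, symmetric random matrices with $\norm{Y_a}\le\kappa$ and $\sum_a\E Y_a^2\preceq V$. For $t\ge\norm V^{1/2}+\kappa/3$,
\[
 \Pr\Big[\Big\|\sum_aY_a\Big\|\ge t\Big]\le\frac{8\tr V}{\norm V}\exp\Big(-\frac{t^2/2}{\norm V+\kappa t/3}\Big).
\]
\end{implemma}

\begin{implemma}[Vector Bernstein~\cite{Pinelis}]\label{imp:vector}
Let $z_a$ be independent, centered random vectors with $\norm{z_a}\le\kappa$ and $\sum_a\E\norm{z_a}^2\le\sigma^2$. For $t>0$,
\[
 \Pr\Big[\Big\|\sum_az_a\Big\|\ge t\Big]\le2\exp\Big(-\frac{t^2/2}{\sigma^2+\kappa t/3}\Big).
\]
\end{implemma}

\begin{implemma}[{Decoupling~\cite[Theorem 1]{dlPMS}}]\label{imp:dec}
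There is an absolute constant $c_d$ with the following property. Let $(i_a)$ be independent random variables, let $(i'_a)$ be an independent copy, and let $\phi_{ab}$ be functions with values in a Banach space. For $t>0$,
\[
 \Pr\Big[\Big\|\sum_{a\ne b}\phi_{ab}(i_a,i_b)\Big\|\ge c_dt\Big]\le c_d\Pr\Big[\Big\|\sum_{a\ne b}\phi_{ab}(i_a,i'_b)\Big\|\ge t\Big].
\]
\end{implemma}

We also use the Chernoff bound in the following form. An average of $s$ independent variables in $[0,b]$, each of mean at most $1$, exceeds $2$ with probability at most $e^{-s/(3b)}$.

\subsection{Dimension-Free Covariance Estimation}

\begin{lemma}\label{lem:cov}
Let $z_1,\dots,z_s$ be independent copies of a random vector $z$ with $\norm z^2\le b$ and $\norm{\E zz^T}\le\sigma^2$. For $\theta\in(0,1]$,
\[
 \Pr\Big[\Big\|\frac1s\sum_az_az_a^T-\E zz^T\Big\|>\theta\sigma^2\Big]\le8\Big(1+\frac b{\sigma^2}\Big)\exp\Big(-\frac{s\theta^2\sigma^2}{4b}\Big).
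\]
\end{lemma}
\begin{proof}
Let $u=s\theta^2\sigma^2/b$. The claim is trivial for $u<4$, so assume $u\ge4$. Pad $Y_a=(z_az_a^T-\E zz^T)/s$ with a zero row and column. Apply Imported Lemma~\ref{imp:matrix} with $\kappa=b/s$, $V=\frac bs(\E zz^T\oplus\sigma^2)$, and $t=\theta\sigma^2$. Here $\norm V=b\sigma^2/s$ and $\tr V/\norm V\le1+b/\sigma^2$. The condition on $t$ holds because $\norm V^{1/2}=t/\sqrt u$ and $\kappa\le t/u$. The exponential factor is at most $e^{-3u/8}$.
\end{proof}

\section{Random Submatrix-Based Algorithms}\label{sec:upper}

In this section we rescale $A$ so that $\Phi=1$. We assume $\eps,\delta\in(0,\frac12)$ and $s\ge c\eps^{-2}\log\frac1{\eps\delta}$. The constants $c_1,c_2$, and those hidden in $O(\tau)$, do not depend on $c_0$ or $c$. We choose $c_0$ large in terms of them, and then $c$ large in terms of $c_0$.

\subsection{Properties of the Sample}

\begin{lemma}[cf.~\cite{MWW}]\label{lem:zero}
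We have $\norm{A-B}\le\tau$.
\end{lemma}
\begin{proof}
Every zeroed entry satisfies $|A_{ij}|\le\tau A_{ij}^2/\sqrt{p_ip_j}$. By the AM--GM inequality and symmetry,
\[
 |x^T(A-B)x|\le\tau\sum_{i,j}A_{ij}^2\frac{|x_i||x_j|}{\sqrt{p_ip_j}}\le\tau\sum_i\frac{x_i^2}{p_i}\sum_jA_{ij}^2\le\tau\norm x^2.\qedhere
\]
\end{proof}

Note that $\norm{Be_i}^2\le p_i$, and so $\norm B\le1$. Write $B=B_o+B_m$. Here $B_o=U\Sigma U^T$ is the part of the eigendecomposition with eigenvalues of magnitude at least $\tau$, and $\norm{B_m}\le\tau$.

\begin{lemma}\label{lem:good}
There is an absolute constant $c_1$ such that, with probability at least $1-\delta/2$:
\begin{enumerate}
\item[(a)] $\big|\norm{S^TUa}^2-\norm a^2\big|\le\frac\tau2\norm a\,\norm{\Sigma^{-1}a}$ for all vectors $a$;
\item[(b)] $\norm{B_mS}\le\sqrt2\,\tau$;
\item[(c)] $\norm{S^TB_mS}\le c_1\tau$;
\item[(d)] $\norm{C-BS}\le\tau$.
\end{enumerate}
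\end{lemma}
\begin{proof}
Call a probability \emph{negligible} if it is at most $(s/\tau)^{O(1)}e^{-\Omega(s\tau^2)}$. For large $c$ this is at most $\delta/8$. So it suffices to show that each statement fails with negligible probability.

\emph{(a)} For each $\rho\in\{\tau,2\tau,4\tau,\dots\}$ with $\rho\le1$, let $H=(I+\rho^2\Sigma^{-2})^{-1/2}$. Let $z=HU^Te_i/\sqrt{p_i}$ with $i\sim p$. Then $\E zz^T=H^2\preceq I$, and
\[
 \norm z^2\le\frac{\norm{\Sigma U^Te_i}^2}{\rho^2p_i}=\frac{\norm{U^TBe_i}^2}{\rho^2p_i}\le\rho^{-2}.
\]
Apply Lemma~\ref{lem:cov} with $\sigma=1$ and $\theta=\tau/(8\rho)$, and take a union bound over $\rho$. Except with negligible probability, for all these $\rho$ and all $a$,
\[
 \big|\norm{S^TUa}^2-\norm a^2\big|\le\frac\tau{8\rho}\norm{H^{-1}a}^2=\frac\tau{8\rho}\big(\norm a^2+\rho^2\norm{\Sigma^{-1}a}^2\big).
\]
For $a\ne0$, the ratio $\rho_*=\norm a/\norm{\Sigma^{-1}a}$ lies in $[\tau,1]$. Choosing $\rho\le\rho_*<2\rho$ bounds the right side by $\tau\norm a^2/(2\rho_*)$, as required.

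\emph{(b)} Apply Lemma~\ref{lem:cov} to $z=B_me_i/\sqrt{p_i}$, with $b=1$, $\sigma=\tau$, and $\theta=1$.

\emph{(c)} Let $K(i,j)=(B_m)_{ij}/\sqrt{p_ip_j}$. Since $B_o=BU\Sigma^{-1}U^TB$, we have $|(B_o)_{ij}|\le\sqrt{p_ip_j}/\tau$. The entries of $B$ obey the same bound, so $|K|\le2/\tau$. Also, $\E_{j\sim p}K(i,j)^2=\norm{B_me_i}^2/p_i\le1$ for every $i$.

Let $S'$ be an independent copy of $S$, with indices $i'_1,\dots,i'_s$. Put $z_i=S^TB_me_i/\sqrt{p_i}$, so that
\[
 (S^TB_mS')(S^TB_mS')^T=\frac1s\sum_{a}z_{i'_a}z_{i'_a}^T.
\]
For fixed $i$, the quantity $\norm{z_i}^2=\frac1s\sum_aK(i,i_a)^2$ exceeds $2$ with probability at most $e^{-s\tau^2/12}$. Let $\bar z_i=z_i$ if $\norm{z_i}^2\le2$, and $\bar z_i=0$ otherwise. Since $S'$ is independent of $S$, we have $\bar z_{i'_a}=z_{i'_a}$ for all $a$ except with negligible probability.

Now condition on any $S$ satisfying (b). Then $\E_{i\sim p}\bar z_i\bar z_i^T\preceq S^TB_m^2S\preceq2\tau^2I$. Apply Lemma~\ref{lem:cov} to the vectors $\bar z_{i'_a}$, with $b=2$, $\sigma^2=2\tau^2$, and $\theta=1$. Altogether, $\norm{S^TB_mS'}\le2\tau$ except with negligible probability.

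The diagonal parts of $S^TB_mS$ and $S^TB_mS'$ have norm at most $2/(s\tau)\le\tau$. For the off-diagonal parts, apply Imported Lemma~\ref{imp:dec} with $\phi_{ab}(i,j)=K(i,j)e_ae_b^T/s$ and $t=4\tau$. This gives (c) with $c_1=4c_d+1$.

\emph{(d)} The quantity $\norm{(BS)_{i,:}}^2/p_i$ is an average of $s$ independent variables in $[0,\tau^{-2}]$ with mean at most $1$. So row $i$ is zeroed with probability at most $e^{-s\tau^2/3}$, and its squared norm never exceeds $p_i\tau^{-2}$. Hence $\E\norm{C-BS}_F^2\le\tau^{-2}e^{-s\tau^2/3}$. Markov's inequality finishes the proof.
\end{proof}

For the rest of the section, fix a sample satisfying Lemma~\ref{lem:good}. Let $M=S^TU$ and $W_m=S^TB_mS$, so that $W=M\Sigma M^T+W_m$. By (a), $\frac12I\preceq M^TM\preceq\frac32I$.

\subsection{The Gram Matrix of the Lifted Vectors}

Set $\gamma=3(c_1+4)\tau$, and take $c_0$ large enough that $80\gamma\le\eps$. For the analysis, extend the list $\tl_1,\dots,\tl_m$ to all eigenvalues of $W$ of magnitude at least $16\gamma$, still in order of decreasing magnitude. Let $\Lambda$ be the diagonal matrix of this longer list, and let $X$ hold the corresponding orthonormal eigenvectors. Define
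\[
 F=CX\Lambda^{-1},\qquad G=F^TF,\qquad E=G-I,\qquad\hat A=F\Lambda F^T.
\]
In both algorithms, the $j$th output depends only on the first $j$ columns of $F$. So the extension does not change the outputs. For $\rho>0$, let $\Gamma_\rho=\diag(\min(|\tl_i|,\rho))$.

\begin{lemma}\label{lem:gram}
For all $y$,
\begin{equation}\label{eq:graded}
 |y^TEy|\le\gamma\norm y\,\norm{\Lambda^{-1}y}.
\end{equation}
Consequently $\norm E\le\frac1{16}$, and $\norm{\Gamma_\rho E\Gamma_\rho}\le\gamma\rho$ for every $\rho>0$. Moreover,
\begin{equation}\label{eq:clip}
 \norm{\Gamma_\rho Ey}\le\gamma\norm y\qquad\text{whenever $y$ is supported on }\{i:|\tl_i|\ge\rho\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in\R^s$ and $a=\Sigma M^Tx$, so that $Ua=B_oSx$. Parts (b) and (d) of Lemma~\ref{lem:good} give $\norm{Cx-Ua}\le3\tau\norm x$. Part (c) gives $\norm{Wx-Ma}\le c_1\tau\norm x$. Dividing (a) by $\norm{Ma}+\norm a$ when $a\neq 0$ gives
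\[
 \big|\norm{Ma}-\norm a\big|\le\tfrac\tau2\norm{M^Tx}\le\tau\norm x.
\]
Together, these show that $\big|\norm{Cx}-\norm{Wx}\big|\le\frac\gamma3\norm x$.

Taking $x=X\Lambda^{-1}y$ yields $\big|\norm{Fy}-\norm y\big|\le\frac\gamma3\norm{\Lambda^{-1}y}\le\norm y$. Multiplying by $\norm{Fy}+\norm y\le3\norm y$ proves~\eqref{eq:graded}. The bound on $\norm E$ follows because $|\tl_i|\ge16\gamma$.

Next, $\norm y\le\rho\norm{\Gamma_\rho^{-1}y}$ and $\norm{\Lambda^{-1}y}\le\norm{\Gamma_\rho^{-1}y}$. So~\eqref{eq:graded} gives $|y^TEy|\le\gamma\rho\norm{\Gamma_\rho^{-1}y}^2$, which means $\norm{\Gamma_\rho E\Gamma_\rho}\le\gamma\rho$. Finally, a vector supported as in~\eqref{eq:clip} satisfies $y=\Gamma_\rho y/\rho$.
\end{proof}

In particular, the columns of $F$ are linearly independent.

\subsection{Matrix and Eigenvalue Approximation}

\begin{lemma}[cf.~\cite{BMR}]\label{lem:nys}
We have $\norm{A-\hat A}\le c_2\tau$ for an absolute constant $c_2$.
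\end{lemma}
\begin{proof}
Let $Z=UM^\dagger$, so that $ZM=U$ and $\norm Z\le\sqrt2$. Then
\[
 ZW=B_oS+ZW_m\qquad\text{and}\qquad ZWZ^T=B_o+ZW_mZ^T.
\]
By Lemmas~\ref{lem:zero} and~\ref{lem:good}, both $N=C-ZW$ and $A-ZWZ^T$ have norm $O(\tau)$. Since $F=ZX+NX\Lambda^{-1}$,
\[
 \hat A=ZX\Lambda X^TZ^T+ZXX^TN^T+NXX^TZ^T+NX\Lambda^{-1}X^TN^T.
\]
The last three terms have norm $O(\tau)$, because $\norm{\Lambda^{-1}}\le1/(16\gamma)$. The first is within $32\gamma$ of $ZWZ^T$, because $\norm{W-X\Lambda X^T}\le16\gamma$.
\end{proof}

\begin{lemma}\label{lem:eigval}
The matrices $\hat A$ and $\Lambda$ have equally many positive eigenvalues. In sorted order, corresponding positive eigenvalues differ by at most $2\gamma$. The same holds for the negative eigenvalues.
\end{lemma}
\begin{proof}
The nonzero eigenvalues of $\hat A$ are those of $G^{1/2}\Lambda G^{1/2}$. This matrix has the same inertia as $\Lambda$, and its eigenvalues have magnitude at least $15\gamma$.

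For $\mu\ge2\gamma$, let $n(\mu)$ count its eigenvalues in $(0,\mu)$. Then $n(\mu)$ is the number of positive eigenvalues of $\mu G^{-1/2}\Lambda^{-1}G^{-1/2}-I$, which is congruent to $\mu\Lambda^{-1}-I-E$. By Lemma~\ref{lem:gram}, the latter matrix lies, in the PSD order, between the two diagonal matrices $\mu\Lambda^{-1}-I\pm\gamma\mu\Gamma_\mu^{-2}$. Their $i$th entries, multiplied by $|\tl_i|$, are $\sgn(\tl_i)(\mu-\tl_i)\pm d_i$, where
\[
 d_i=\gamma\,\frac{\max(|\tl_i|,\mu)}{\min(|\tl_i|,\mu)}\le\gamma+\tfrac12|\mu-\tl_i|.
\]
If $|\mu-\tl_i|>2\gamma$, the term $\pm d_i$ does not affect the sign. This covers every negative $\tl_i$. Therefore
\[
 \#\{i:0<\tl_i<\mu-2\gamma\}\le n(\mu)\le\#\{i:0<\tl_i\le\mu+2\gamma\}.
\]
Let $a$ and $\hat a$ be the $l$th smallest positive eigenvalues of $\Lambda$ and $\hat A$. Letting $\mu\downarrow a+2\gamma$ gives $\hat a\le a+2\gamma$. Letting $\mu\downarrow\hat a$ gives $a\le\hat a+2\gamma$. For the negative eigenvalues, replace $\Lambda$ by $-\Lambda$.
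\end{proof}

\subsection{Eigenvector Approximation by Ordered Orthogonalization}

The next lemma is the main step. It allows the orthogonalization to be inexact, as the local algorithm requires.

\begin{lemma}\label{lem:res}
Let $y$ be supported on $[j]$ with $y_j=1$, and let $v=Fy$. Let $P$ project onto the coordinates $i<j$, and put $\zeta=\norm{\Lambda PGy}$. Then
\[
 \norm{\hat Av-\tl_jv}\le2(\gamma+2\zeta)\norm v.
\]
\end{lemma}
\begin{proof}
We have $\hat Av-\tl_jv=F(\Lambda Gy-\tl_jy)$. Using $Gy=y+Ey$ and the support of $y$,
\[
 (\Lambda Gy-\tl_jy)_i=
 \begin{cases}
 \tl_j(Ey)_i+(\tl_i-\tl_j)(Gy)_i&\text{if }i<j,\\
 \tl_i(Ey)_i&\text{if }i\ge j.
 \end{cases}
\]
In both cases, the coefficient of $(Ey)_i$ has magnitude $\min(|\tl_i|,|\tl_j|)$. For $i<j$ we also have $|\tl_i-\tl_j|\le2|\tl_i|$. So~\eqref{eq:clip} with $\rho=|\tl_j|$ gives
\[
 \norm{\Lambda Gy-\tl_jy}\le\norm{\Gamma_\rho Ey}+2\zeta\le(\gamma+2\zeta)\norm y,
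\]
where we used $\norm y\ge1$. Finally, $\norm E\le\frac1{16}$ implies $\norm F\,\norm y\le\sqrt{17/15}\,\norm v$.
\end{proof}

\begin{reptheorem}{thm:main}
Let $A\in\R^{n\times n}$ be symmetric, let $(p,\Phi)$ be admissible, and let $\eps,\delta\in(0,\frac12)$. Let $s\ge c\eps^{-2}\log\frac1{\eps\delta}$ for a sufficiently large absolute constant $c$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns an $\eps\Phi$-approximate outlying eigensystem of $A$ whose vectors are orthonormal.
\end{reptheorem}
\begin{proof}
Condition on the event of Lemma~\ref{lem:good}. By Lemmas~\ref{lem:nys} and~\ref{lem:eigval} and Weyl's inequality, $|\tl_j-\lambda_{\pi(j)}(A)|\le2\gamma+c_2\tau$ for all $j\le m$. For the same reason, every unmatched eigenvalue has magnitude at most $\eps/2+2\gamma+c_2\tau$.

Before normalization, the $j$th Gram--Schmidt vector is $Fy$, where $y$ is supported on $[j]$, $y_j=1$, and $PGy=0$. Lemma~\ref{lem:res} applies with $\zeta=0$, so
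\[
 \norm{Aq_j-\lambda_{\pi(j)}(A)q_j}\le\norm{A-\hat A}+2\gamma+|\tl_j-\lambda_{\pi(j)}(A)|\le4\gamma+2c_2\tau.
\]
Since $\gamma=O(\tau)$ and $\tau=\eps/c_0$, Definition~\ref{def:sys} holds for large $c_0$.
\end{proof}

\subsection{Fast Computation of Approximate Eigenvector Entries}

\begin{lemma}\label{lem:rounds}
With probability at least $1-\delta/2$ over the fresh samples, the final vectors of Algorithm~\ref{alg:local} satisfy, for all $j\le m$,
\[
 \norm{\Lambda P_{j,0}Gy_j}\le2\gamma\qquad\text{and}\qquad\norm{y_j}\le\tfrac54.
\]
\end{lemma}
\begin{proof}
Fix $j$. For $0\le t\le L$, write $\rho_t=2^{2^t-1}|\tl_j|$ and $P_t=P_{j,t}$. The ranges of the $P_t$ are nested, and $P_0$ projects onto all coordinates $i<j$. Since $\rho_L\ge4$ and $|\tl_1|\le1+\eps$, we have $P_L=0$. Let $y^{(t)}$ be the iterate after $t$ rounds, and define
\[
 b_t=Gy^{(t)},\qquad\xi_t=(\tilde G_t-G)y^{(t)},\qquad h_t=P_t(b_t+\xi_t),
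\]
\[
 \nu_t=\norm{\Lambda\xi_t},\qquad g_t=\rho_t\norm{P_tb_t}+\nu_t.
\]
The update is $y^{(t+1)}=y^{(t)}-h_t$, and so
\begin{equation}\label{eq:update}
 b_{t+1}=(I-P_t)b_t-P_t\xi_t-Eh_t.
\end{equation}

\emph{Size of the corrections.}
We have $\norm{h_t}\le g_t/\rho_t$. Also $\rho_{t+1}/\rho_t^2=2/|\tl_j|\le1/(8\gamma)$. By~\eqref{eq:clip},
\begin{equation}\label{eq:contract}
 \norm{\Gamma_{\rho_{t+1}}Eh_t}\le\frac{\rho_{t+1}}{\rho_t}\norm{\Gamma_{\rho_t}Eh_t}\le\frac{\gamma\rho_{t+1}}{\rho_t^2}\,g_t\le\frac{g_t}8.
\end{equation}
Applying $\rho_{t+1}P_{t+1}$ to~\eqref{eq:update} gives $g_{t+1}\le\nu_{t+1}+\nu_t+g_t/8$. Since $P_0b_0=P_0Ee_j$, inequality~\eqref{eq:clip} also gives $g_0\le\gamma+\nu_0$.

Suppose that $\nu_l\le\gamma/L$ for all $l<t$. Summing the recurrence gives $\frac78\sum_{l<t}g_l\le3\gamma$. Therefore
\begin{equation}\label{eq:sum}
 \sum_{l<t}g_l\le4\gamma\qquad\text{and}\qquad\norm{y^{(t)}-e_j}\le\frac{4\gamma}{|\tl_j|}\le\frac14.
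\end{equation}

\emph{Sampling error.}
Condition on any outcome of the first $t$ rounds with $\nu_l\le\gamma/L$ for all $l<t$. Then $y=y^{(t)}$ is fixed, and $\norm y\le\frac54$. The vector $\Lambda\tilde G_ty$ is an average of $r$ independent copies of
\[
 z=\Lambda F_{i,:}^T\,(F_{i,:}y)/p_i,\qquad i\sim p,
\]
and $\E z=\Lambda Gy$. The definition of $C$ ensures $\norm{\Lambda F_{i,:}^T}=\norm{X^TC_{i,:}^T}\le\sqrt{2p_i}$. Hence
\[
 \norm z\le2\norm{\Lambda^{-1}y}\le1/\gamma\qquad\text{and}\qquad\E\norm z^2\le2\norm{Fy}^2\le4.
\]
Apply Imported Lemma~\ref{imp:vector} with $\kappa=2/(r\gamma)$ and $\sigma^2=4/r$. Since $r=sL^2$, it gives $\Pr[\nu_t>\gamma/L]\le2e^{-s\gamma^2/10}$. Take a union bound over $j\le m\le s$ and over the first round in which the inequality $\nu_t\le\gamma/L$ fails. The total failure probability is at most $2sLe^{-s\gamma^2/10}\le\delta/2$.

\emph{Accumulated error.}
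Assume no round fails, and let $\zeta_t=\norm{\Lambda(P_0-P_t)b_t}$. Then $\zeta_0=0$. By~\eqref{eq:update},
\[
 (P_0-P_{t+1})b_{t+1}=(P_0-P_t)b_t-(P_t-P_{t+1})\xi_t-(P_0-P_{t+1})Eh_t.
\]
The coordinates kept by $P_0-P_{t+1}$ have $|\tl_i|<\rho_{t+1}$. So~\eqref{eq:contract} gives $\zeta_{t+1}\le\zeta_t+\nu_t+g_t/8$. By~\eqref{eq:sum}, $\zeta_L\le\gamma+\gamma/2$. Since $P_L=0$, this is the first claim. The second claim is part of~\eqref{eq:sum}.
\end{proof}

\begin{reptheorem}{thm:local}
In the setting of Theorem~\ref{thm:main}, with probability at least $1-\delta$, the pairs $(\tl_j,v_j)$ of Algorithm~\ref{alg:local} form an $\eps\Phi$-approximate outlying eigensystem of $A$. Moreover, the $v_j$ are close to the orthonormal vectors $q_j$:
\[
 \norm{v_j-q_j}\le\frac{\eps\Phi}{20|\tl_j|}\le\frac1{10}.
\]
The algorithm non-adaptively reads $O(s^2L^3)$ entries, where $L=\lceil\log_2\log_2(16/\eps)\rceil$. Its running time is dominated by one eigendecomposition and $O(L^3)$ products of $s\times s$ matrices. Afterwards, for any $i$, the $i$th coordinates of all the $v_j$ can be computed from $s$ entries of $A$, in $O(s)$ time per vector.
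\end{reptheorem}
\begin{proof}
Condition on the events of Lemmas~\ref{lem:good} and~\ref{lem:rounds}. We have $v_j=Fy_j$, where $y_j$ is supported on $[j]$ and has $j$th coordinate $1$. Since $F$ has full column rank, the $v_j$ are linearly independent. Lemma~\ref{lem:res} with $\zeta\le2\gamma$ gives $\norm{\hat Av_j-\tl_jv_j}\le10\gamma\norm{v_j}$. Definition~\ref{def:sys} now follows as in the proof of Theorem~\ref{thm:main}.

Let $\hat q_j$ be the $j$th Gram--Schmidt vector before normalization. Then $v_j-\hat q_j$ is the orthogonal projection of $v_j$ onto the span of $f_1,\dots,f_{j-1}$. Therefore
\[
 \norm{v_j-\hat q_j}\le\sqrt{16/15}\,\norm{P_{j,0}Gy_j}\le3\gamma/|\tl_j|.
\]
The coefficient vector of $\hat q_j$ is supported on $[j]$ and has norm at least $1$. So~\eqref{eq:graded} gives
\[
 1-\gamma/|\tl_j|\le\norm{\hat q_j}^2\le\norm{f_j}^2\le1+\gamma/|\tl_j|.
\]
Thus $\norm{v_j-q_j}\le4\gamma/|\tl_j|\le\eps/(20|\tl_j|)$.

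For the costs, row $i$ of $C$ is determined by the entries $A_{i,i_1},\dots,A_{i,i_s}$ and the corresponding values of $p$. Preprocessing needs only $W$ and $rL=sL^3$ such rows, whose indices are drawn independently from $p$. Finally, $(v_j)_i=C_{i,:}w_j$.
\end{proof}

A residual bound implies the same bound on the error of the Rayleigh quotient. So whenever $\norm A_\infty\le1$ and $\lambda_1(A)\ge\eps n$, Theorem~\ref{thm:local} gives local access to a vector with Rayleigh quotient at least $\lambda_1(A)-\eps n$. The cost is $\tilde O(\eps^{-4})$ reads in preprocessing and $\tilde O(\eps^{-2})$ per coordinate, however negative $\lambda_n(A)$ is. This resolves the problem posed in~\cite[Section 1.1]{MW}.

\section{Lower Bounds}\label{sec:lower}

The notation in each subsection is independent of that in Section~\ref{sec:upper}.

\subsection{Lower Bound for the Plain Lift}

The hard matrix has one very large eigenvalue, a large cluster of small eigenvalues, and one eigenvalue just above the cluster. Sampling couples the last eigenvector to the first one through the cluster.

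Let $k$ be a power of $5$, and let $\chi$ be the quadratic character of $\mathbb F_k$. The Jacobsthal matrix $J=(\chi(x-y))_{x,y\in\mathbb F_k}$ is symmetric, with zero diagonal and $\pm1$ entries elsewhere. It satisfies $J\mathbf 1=0$ and $J^2=kI-\mathbf 1\mathbf 1^T$.

In $\R^{2k}$, let $h_1$ and $h_2$ be the unit-norm indicator vectors of the two halves of the coordinates. Define
\[
 u=\frac{h_1+h_2}{\sqrt2},\qquad w=\frac{h_1-h_2}{\sqrt2},\qquad R=\frac J{\sqrt k}\oplus0.
\]
Then $\Pi=R^2$ projects onto the vectors that are supported on the first half and orthogonal to $h_1$. Let $\Pi_\pm=(\Pi\pm R)/2$ be the projections onto the $\pm1$ eigenspaces of $R$. For $\Delta\in(0,\frac1{10}]$, put
\[
 \lambda_0=\frac1{8\sqrt k},\qquad\beta=(1+\Delta)\lambda_0,\qquad M=\tfrac14uu^T+\beta ww^T+\lambda_0R.
\]
Let $n\ge2s$ be a multiple of $2k$. Split $[n]$ into $2k$ equal classes, and let $Q\in\R^{n\times2k}$ hold their unit-norm indicator vectors. The hard matrix is $A=nQMQ^T$. It satisfies $\norm A_\infty\le\frac14+\beta+\frac14\le1$ and $\lambda_2(A)=\beta n$.

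\begin{lemma}\label{lem:plain}
Let $k$ be sufficiently large, and put $\eta=\sqrt{12k\log k/s}$. Suppose that $100\eta\le\Delta\le\frac1{10}$ and $1000\Delta\sqrt s\le k$. With probability at least $0.9$, the following hold.
\begin{enumerate}
\item In sorted order, the nonzero eigenvalues of $S^TAS$ are those of $A$ multiplied by factors in $[1-\eta,1+\eta]$.
\item The normalized lift $\bar v$ of the eigenvector for $\lambda_2(S^TAS)$ satisfies
\[
 \norm{A\bar v-\mu\bar v}\ge\frac{kn}{1400\,s\Delta}\qquad\text{for all }\mu\in\R.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $D=Q^TSS^TQ$ is diagonal, with independent entries distributed as $\frac{2k}s\mathrm{Binomial}(\frac n{2k},\frac sn)$. Write $D_{xx}=1+\xi_x$. Each $\xi_x$ has mean zero and variance $\sigma^2\in[k/s,2k/s]$. Since $s\ge4k$, its fourth moment is at most $4\sigma^4$. Put $d_l=h_l^TDh_l$ for $l=1,2$, and $g=\Pi Dh_1$.

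\emph{A good event.}
We claim that, with probability at least $0.9$,
\begin{equation}\label{eq:event}
 \norm{D-I}\le\eta,\qquad\max_l|d_l-1|\le\frac{20}{\sqrt s},\qquad\norm g^2\ge\frac k{2s},\qquad\norm{\Pi_+g}^2\ge\frac{\norm g^2}4.
\end{equation}
By the Chernoff bound, the first inequality fails with probability at most $4/k$. Each $d_l$ has variance at most $2/s$, so the second fails with probability at most $1/100$.

For the third, we have $\norm g^2=\frac1k\sum_{x\le k}\xi_x^2-(d_1-1)^2$. By Chebyshev's inequality, the first term is at least $\frac34\sigma^2$ with probability $1-O(1/k)$. The subtracted term is at most $400/s\le k/(4s)$.

For the fourth, $g^TRg=k^{-3/2}\sum_{x,y\le k}J_{xy}\xi_x\xi_y$ has mean zero and variance at most $2\sigma^4/k$. So $g^TRg\ge-k/(4s)$ with probability $1-O(1/k)$. The claim follows from $\norm{\Pi_+g}^2=(\norm g^2+g^TRg)/2$.

\emph{The eigenvalues.}
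Assume~\eqref{eq:event}. The nonzero eigenvalues of $S^TAS/n$ are those of $D^{1/2}MD^{1/2}$. So the first statement follows from the Courant--Fischer theorem. Write $\lambda=\lambda_2(S^TAS)/n=(1+\Delta')\lambda_0$. Then $0.98\Delta\le\Delta'\le1.02\Delta$.

The lift has the form $Qv$, where $v\ne0$ and $MDv=\lambda v$. Since $v$ lies in the range of $M$, we can write $v=a_1h_1+a_2h_2+z$ with $z=\Pi z$.

\emph{The component in the cluster.}
Multiplying $MDv=\lambda v$ by $R/\lambda_0$ gives $\Pi Dv=(1+\Delta')Rz$. Equivalently,
\[
 (N-E)z=a_1g,\qquad\text{where }N=\Delta'\Pi_+-(2+\Delta')\Pi_-\text{ and }E=\Pi(D-I)\Pi.
\]
All inverses below are taken on the range of $\Pi$. We have $\norm{N^{-1}}\le1/\Delta'$ and $\norm E\le\eta\le\Delta'/98$. Hence $N-E$ is invertible, and $\norm{(N-E)^{-1}-N^{-1}}\le1/(97\Delta')$. It follows that
\begin{equation}\label{eq:phi}
 \phi:=g^T(N-E)^{-1}g\ge\norm g^2\Big(\frac1{4\Delta'}-\frac12-\frac1{97\Delta'}\Big)\ge\frac{\norm g^2}{6\Delta}\ge\frac k{12s\Delta}.
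\end{equation}
Also $\norm g\le\eta$ and $\norm{(N-E)^{-1}}\le1/\eta$. Thus $\phi\le\eta$ and $\norm z\le|a_1|$.

\emph{The component along $u$.}
Multiplying $MDv=\lambda v$ by $4\sqrt2\,u^T$ gives $a_1(d_1+\phi)+a_2d_2=4\lambda(a_1+a_2)$. We rewrite this as
\[
 (a_1+a_2)(d_2-4\lambda)=-a_1(\phi+d_1-d_2).
\]
Here $d_2-4\lambda\in[\frac12,2]$. If $a_1=0$, then $a_2=0$ and $z=0$, which is impossible. So we may scale $v$ to have $a_1=1$.

By~\eqref{eq:phi} and the assumption $1000\Delta\sqrt s\le k$, we have $|d_1-d_2|\le40/\sqrt s\le\phi/2$. Therefore
\[
 \frac k{48s\Delta}\le\frac\phi4\le|1+a_2|\le3\phi\le3\eta.
\]
In particular, $\norm v\le2$ and $|w^Tv|\ge|u^Tv|\ge k/(48\sqrt2\,s\Delta)$. The vectors $u$ and $w$ are eigenvectors of $M$ with eigenvalues $\frac14$ and $\beta$. Every real $\mu$ is at distance at least $\frac1{10}$ from one of these two values. Hence
\[
 \frac{\norm{Mv-\mu v}}{\norm v}\ge\frac{|u^Tv|}{20}\ge\frac k{1400\,s\Delta}.
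\]
Multiplying by $n$ proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Let $k$ be the largest power of $5$ not exceeding $10^{-8}\min(\eps^{-2},s/\log s)$. It is sufficiently large if $\eps_0$ is small and $s_0$ is large. This choice ensures $100\eta\le\frac1{10}$ and $\lambda_0\ge1000\eps$. So the eigenpair in Lemma~\ref{lem:plain} passes the output threshold $\eps n/2$.

For the first statement, take $\Delta=100\eta$. Then $1000\Delta\sqrt s=O(\sqrt{k\log k})\le k$, so the lemma applies. Since $s\le c'\eps^{-4}/\log\frac1\eps$, the residual divided by $n$ is
\[
 \Omega\bigg(\sqrt{\frac k{s\log k}}\bigg)=\Omega\Big(\min\Big(\frac\eps{\sqrt{c'}},\frac1{\log(1/\eps)}\Big)\Big).
\]
This exceeds $\eps$ when $c'$ and $\eps_0$ are small.

If $s\le c'\eps^{-3}$, take $\Delta=\frac1{10}$ instead. Then $100\sqrt s\le k$, so the lemma again applies. The residual divided by $n$ is $\Omega(k/s)=\Omega(\min(\eps/c',1/\log\frac1\eps))$, which exceeds $\eps$. Every other eigenvalue of $S^TAS/n$ is either at least $(1-\eta)/4>\beta+\eps$ or at most $(1+\eta)\lambda_0<\beta-\eps$. So no other output pair has $|\tl-\lambda_2(A)|\le\eps n$.
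\end{proof}

\subsection{Lower Bound on the Number of Columns}

The argument is a coupon collector bound, as in~\cite{MWW}. A Hadamard matrix makes it apply to bounded entries.

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
Let $k\ge4$ be the largest power of $2$ not exceeding $\eps^{-2}$. Take the symmetric $k\times k$ Sylvester--Hadamard matrix, and replace each entry by a constant $\frac nk\times\frac nk$ block. The resulting matrix has $k$ distinct columns and $k$ eigenvalues of magnitude $n/\sqrt k\ge\eps n$. So the algorithm can succeed only if it samples all $k$ distinct columns.

A given column is missed with probability $\alpha=(1-1/k)^s\ge e^{-2s/k}$. Bin counts are negatively associated~\cite{DR}, so all columns are hit with probability at most $(1-\alpha)^k\le e^{-k\alpha}$. Thus $k\alpha\le-\log(1-\delta)\le2\delta$, which gives $s\ge\frac k2\log\frac k{2\delta}=\Omega(\eps^{-2}\log\frac1{\eps\delta})$.
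\end{proof}

\subsection{Lower Bound for Adaptive Preprocessing}

We use the spiked sign matrices that also appear in the eigenvector lower bound of~\cite{MW}. For $u\in\{\pm1\}^n$ and a pair $e=\{i,j\}$ with $i\ne j$, write $u_e=u_iu_j$. Given weights $b_e\in[0,1]$, define a distribution $\mathcal P_b$ on symmetric matrices with zero diagonal as follows. Draw $u$ uniformly, and then draw independent signs $A_e$ with mean $b_eu_e$.

Fix a deterministic adaptive algorithm that reads exactly $q$ distinct pairs. Denote its transcript by $(e_t,y_t)_{t\le q}$, where $y_t=A_{e_t}$. Under $\mathcal P_0$, the $2^q$ possible transcripts are equally likely. The likelihood ratio of a transcript under $\mathcal P_b$ relative to $\mathcal P_0$ is
\[
 Z_b=\E_u\prod_{t\le q}(1+y_tb_{e_t}u_{e_t}),\qquad\text{and}\qquad\E_0Z_b=1.
\]
Let $\psi(\beta)$ be the maximum of $\log\E_0Z_b^2$ over all $b$ with entries in $[0,\beta]$. We handle adaptivity by comparing $\psi$ at two signal strengths.

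\begin{lemma}\label{lem:double}
For $0<\beta\le\frac12$, we have $\psi(\beta)\le\beta^2q$. If in addition $6\beta^2\sqrt q\le\frac12$, then
\[
 \psi(\beta)\le6\beta^2\sqrt q\,\big(1+\psi(2\beta)\big).
\]
\end{lemma}
\begin{proof}
Expand $Z_b^2$ using two independent uniform sign vectors, written as $u$ and $(u_iw_i)_{i\le n}$. For $y=\pm1$,
\[
 (1+yb_eu_e)(1+yb_eu_ew_e)=(1+b_e^2w_e)(1+yb^w_eu_e),\qquad b^w_e:=\frac{b_e(1+w_e)}{1+b_e^2w_e}\in[0,2\beta].
\]
Averaging over $u$ first, and using $1+x\le e^x$, gives
\[
 \E_0Z_b^2\le\E\big[Z_{b^w}e^H\big],\qquad\text{where }H=\sum_{t\le q}b_{e_t}^2w_{e_t}.
\]
On the right side, $w$ is uniform and independent of the transcript, which is drawn from $\mathcal P_0$. Since $H\le\beta^2q$ and $\E Z_{b^w}=1$, the first claim follows.

Now fix a transcript. Its pairs are distinct, so $H$ is a degree-two polynomial in $w$ with $\E_wH^2\le\beta^4q$. Hypercontractivity~\cite[Theorem 9.21]{OD} gives $\E_w|H|^l\le(l\beta^2\sqrt q)^l$ for all integers $l\ge1$. Put $r=1/(6\beta^2\sqrt q)\ge2$. Using $l^l\le e^ll!$, we get $\E_we^{rH}\le\sum_{l\ge0}(e/6)^l\le2$. H\"older's inequality then gives
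\[
 \E\big[Z_{b^w}e^H\big]\le(\E Z_{b^w})^{1-2/r}\,(\E Z_{b^w}^2)^{1/r}\,(\E e^{rH})^{1/r}\le\big(2e^{\psi(2\beta)}\big)^{1/r}.
\]
Taking logarithms proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
All asymptotics are as $\eps\to0$. Let $\beta=4\eps$, and set $b_e=\beta$ for every pair. A symmetric matrix with independent, centered, bounded entries above the diagonal and bounded diagonal has norm $O(\sqrt n)$ with probability $1-o(1)$~\cite[Section 4.4]{Ver}. Here $\sqrt n=o(\eps n)$. So, with probability $1-o(1)$, we have $\lambda_1(A)\le\eps n/2$ under $\mathcal P_0$ and $\lambda_1(A)\ge7\eps n/2$ under $\mathcal P_b$.

A correct algorithm therefore distinguishes the two distributions with advantage $\frac13-o(1)$. By averaging, some deterministic algorithm with the same number $q$ of reads does so as well. We may assume that it reads exactly $q$ distinct pairs.

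Let $\ell=\lceil2\sqrt{\log_2(1/\eps)}\rceil$, and suppose that $6\beta^2\sqrt q\le4^{-\ell}$. Put $\psi_i=\psi(2^i\beta)$. For small $\eps$ we have $2^\ell\beta\le\frac12$. Lemma~\ref{lem:double} then gives
\[
 \psi_\ell\le q\le\eps^{-4}\le2^{\ell^2}\qquad\text{and}\qquad\psi_i\le4^{i-\ell}(1+\psi_{i+1})\quad\text{for }0\le i<\ell.
\]
Unrolling the recurrence,
\[
 \psi_0\le2\cdot4^{-\ell}+2^{-\ell(\ell+1)}\psi_\ell\le2\cdot4^{-\ell}+2^{-\ell}=o(1).
\]
The total variation distance between the two transcript distributions is at most $\frac12\sqrt{e^{\psi_0}-1}=o(1)$. This is a contradiction. Hence $q>16^{-\ell}/(96\eps^2)^2=\eps^{-4}2^{-O(\sqrt{\log(1/\eps)})}$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Quantum-Inspired Eigenvector Approximation}

Sampling and query access $\mathrm{SQ}(A)$~\cite{Tang,Chia} allows one to read entries, row norms, and $\norm A_F$. It also allows one to sample a row with probability proportional to its squared norm. These are the only operations we use.

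\begin{corollary}\label{cor:sq}
Let $A\neq0$ be symmetric, let $\eps,\delta\in(0,\frac12)$, and let $s=\lceil c\eps^{-2}\log\frac1{\eps\delta}\rceil$. Using $O(s^2L^3)=\tilde O(\eps^{-4})$ queries to $\mathrm{SQ}(A)$, one obtains, with probability at least $1-\delta$, an $\eps\norm A_F$-approximate outlying eigensystem with $\norm{v_j}\in[0.9,1.1]$ that supports the following operations.
\begin{enumerate}
\item \textup{(Query access)} Any coordinate of $v_j$ can be computed with $O(s)$ queries.
\item \textup{(Sampling access)} An index $i$ can be drawn with probability $(v_j)_i^2/\norm{v_j}^2$ using an expected $O(s\norm A_F^2/\tl_j^2)\le O(s/\eps^2)$ queries.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:local} with squared-norm probabilities and $\Phi=\norm A_F$. This gives everything except sampling access, for which we use rejection sampling as in~\cite{Tang,BMR}.

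By the definition of $C$, we have $(v_j)_i^2\le2\Phi^2p_i\norm{w_j}^2$ for every $i$. Draw $i\sim p$, compute $(v_j)_i$, and accept with probability $(v_j)_i^2/(2\Phi^2p_i\norm{w_j}^2)$. An accepted index has the required distribution. Lemma~\ref{lem:rounds} gives $\norm{w_j}\le5/(4|\tl_j|)$. So each trial is accepted with probability $\norm{v_j}^2/(2\Phi^2\norm{w_j}^2)=\Omega(\tl_j^2/\Phi^2)$.
\end{proof}

At constant failure probability, the corresponding query and sampling costs in~\cite[Theorem 4]{BMR} are $\tilde O(\eps^{-4}\log^4n)$ and $\tilde O(\eps^{-6}\log^4n)$.

\subsection{Improved Algorithms for PSD Matrices}

The PSD algorithms of~\cite{SW,BMR} sample only $\tilde O(1/\eps)$ columns, but read those columns in full. Theorem~\ref{thm:local} gives a local algorithm with the same number of columns.

\begin{implemma}[{\cite[Theorem 3]{MM}, as applied in~\cite[Section 7.1]{BMR}}]\label{imp:psd}
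Let $A$ be PSD with $\norm A_\infty\le1$. Let $S_0$ select each column independently with probability $\min(1,\frac{c}{\eps n}\log\frac1{\eps\delta})$ for a large constant $c$, and let $A_0=AS_0(S_0^TAS_0)^\dagger S_0^TA$. Then $0\preceq A_0\preceq A$, and $\norm{A-A_0}\le\eps n/4$ with probability at least $1-\delta/2$.
\end{implemma}

\begin{corollary}\label{cor:psd}
Let $A$ be PSD with $\norm A_\infty\le1$. There is a non-adaptive algorithm that, with probability at least $1-\delta$, gives entrywise access to an $\eps n$-approximate outlying eigensystem of $A$. In expectation, it reads $\tilde O(\eps^{-3})$ entries in preprocessing and $O(\eps^{-1}\log\frac1{\eps\delta})$ entries per coordinate.
\end{corollary}
\begin{proof}
Since $0\preceq A_0\preceq A$, we have $\norm{A_0}_\infty\le1$. Run Algorithm~\ref{alg:local} on $A_0$ with uniform sampling and parameters $\eps/4$ and $\delta/2$. By Imported Lemma~\ref{imp:psd} and Weyl's inequality, its output is an $\eps n$-approximate outlying eigensystem of $A$.

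Once $S_0^TAS_0$ has been read, the entry $(A_0)_{ij}$ is determined by rows $i$ and $j$ of $AS_0$. Preprocessing involves $\tilde O(\eps^{-2})$ distinct indices, and each coordinate request involves one more. Each index costs one row of $AS_0$, which has $O(\eps^{-1}\log\frac1{\eps\delta})$ entries in expectation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDDMR}
R.~Bhattacharjee, G.~Dexter, P.~Drineas, C.~Musco, and A.~Ray.
Sublinear time eigenvalue approximation via random sampling.
In \emph{ICALP}, 2023.

\bibitem{BMR}
R.~Bhattacharjee, C.~Musco, and D.~Rutkowski.
Sublinear time eigenvector approximation via column sampling.
arXiv:2608.00840, 2026.

\bibitem{Chia}
N.-H.~Chia, A.~Gily\'en, T.~Li, H.-H.~Lin, E.~Tang, and C.~Wang.
Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning.
In \emph{STOC}, 2020.

\bibitem{dlPMS}
V.~H.~de la Pe\~na and S.~J.~Montgomery-Smith.
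Decoupling inequalities for the tail probabilities of multivariate $U$-statistics.
\emph{Annals of Probability}, 23(2):806--816, 1995.

\bibitem{DR}
D.~Dubhashi and D.~Ranjan.
Balls and bins: a study in negative dependence.
\emph{Random Structures \& Algorithms}, 13(2):99--124, 1998.

\bibitem{Fowlkes}
C.~Fowlkes, S.~Belongie, F.~Chung, and J.~Malik.
Spectral grouping using the Nystr\"om method.
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 26(2):214--225, 2004.

\bibitem{MW}
N.~Menand and E.~Waingarten.
Locally approximating the top eigenvector of bounded entry matrices.
arXiv:2607.08556, 2026.

\bibitem{MWW}
N.~Menand, E.~Waingarten, and D.~P.~Woodruff.
Dimension-free $\ell_2^2$-sampling algorithms for eigenvalue estimation.
arXiv:2612.02178, 2026.

\bibitem{MM}
C.~Musco and C.~Musco.
Recursive sampling for the Nystr\"om method.
In \emph{NeurIPS}, 2017.

\bibitem{OD}
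R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Pinelis}
I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Annals of Probability}, 22(4):1679--1706, 1994.

\bibitem{SW}
W.~Swartworth and D.~P.~Woodruff.
Tight sampling bounds for eigenvalue approximation.
In \emph{SODA}, 2025. arXiv:2411.03227.

\bibitem{Tang}
E.~Tang.
A quantum-inspired classical algorithm for recommendation systems.
In \emph{STOC}, 2019.

\bibitem{Tropp}
J.~A.~Tropp.
An introduction to matrix concentration inequalities.
\emph{Foundations and Trends in Machine Learning}, 8(1--2):1--230, 2015.

\bibitem{Ver}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
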